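\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Subsonic Euler Flows in a Half Plane]
{A Short Construction of Subsonic Full Euler Flows in a Half Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Chen's existence theorem for subsonic flows
of the full Euler equations above an asymptotically flat wall with two
corners. The vertical displacement of the streamlines satisfies a
Poisson equation whose right side has a small Lipschitz constant, and
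the flow is obtained from one estimate for the Laplacian and the
contraction principle. The far-field derivative bounds in the original
statement turn out to be false for some admissible walls. We determine
exactly the walls for which they hold and prove them there. For all
walls we prove the theorem with a corrected weight on the derivatives.
\end{abstract}

\maketitle

\section{Introduction}

We consider the steady Euler equations of a polytropic gas in two
dimensions,
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\nabla\cdot\mm=0,\\
&\nabla\cdot\Big(\frac{\mm\otimes\mm}{\rho}\Big)+\nabla p=0,\\
&\nabla\cdot\big(\mm(E+p/\rho)\big)=0,
\end{aligned}\right.
\qquad E=\frac{|\mm|^2}{2\rho^2}+\frac{p}{(\gamma-1)\rho},
\end{equation}
with $\gamma>1$. The unknown $U=(\mm,p,\rho)$ consists of momentum,
pressure and density, and it is subsonic where $|\mm|^2<\gamma p\rho$.

Subsonic potential flow past a profile was treated by Shiffman
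\cite{Sh} and Bers \cite{Be}. J.~Chen \cite{Ch} studied the full system
\eqref{euler} above a wall with two corners, for a slow, nearly uniform
far-field state $U_\infty(x_2)$. Chen--Du--Xie--Xin \cite{CDXX} later
obtained existence and uniqueness down to a critical upstream density.
Their wall is a graph that is flat outside a bounded set, and they impose
sign conditions on the incoming shear, so their results do not contain
that of \cite{Ch}. See \cite{XX} for nozzles and \cite{WWW} for
axisymmetric obstacles.

Our purpose is to give a simpler proof of the main result of \cite{Ch},
Theorem 2.1 there. One part of its statement has to be corrected. It
asserts that $U-U_\infty=O(|x|^{-\beta})$ and that differentiation gains
a factor $|x|^{-1}$. In general the gain is only $(1+x_2)^{-1}$, and for
some admissible data no solution satisfies the stated estimate. We prove
the theorem for all admissible walls with this change of weight. We also
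prove it with the original weight whenever the height of the wall is
$O(|x_1|^{-1-\alpha-\beta})$, and we show that this condition is
necessary.

The proof in \cite{Ch} uses the stream function. It develops estimates
for variable-coefficient operators whose zeroth order term has no sign,
on truncated domains with two additional corners. It then solves the
nonlinear problem on each of these by Schauder's fixed point theorem and
passes to the limit. Uniqueness for the reduced equation takes a
separate argument.

We take as unknown the vertical displacement $w$ of the streamlines. The
far-field state then enters only through its Mach number, and
\eqref{euler} follows from an equation $\Delta w=N(w)$ with $N(0)=0$.
Two estimates suffice: $\Delta^{-1}$ is bounded between suitable weighted
spaces, and $N$ has a small Lipschitz constant. The contraction principle
then applies directly in the unbounded domain. The only operator
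to be inverted is the Laplacian, and one comparison argument handles both
the corners and infinity.

The ingredients have precedents. Labelling streamlines by their upstream
height is Long's device for stratified flow \cite{Lo}. That only the Mach
number matters reflects the substitution principle of Munk and Prim
\cite{MP}. Our barrier at infinity is a limiting case of the one in
\cite{Ch}, and the corner barrier and the extension of the boundary data
are of the standard kind also used there. No result of \cite{Ch} is
assumed. From elliptic theory we quote only classical facts about the
Poisson equation.

Section 2 states the problem and the results. Section 3 derives the
equation for $w$. The two estimates are proved in Sections 4 and 5.
Section 6 recovers the flow and proves the necessity of the condition on
the wall.

\section{Setup of the Problem}

Fix $0<\delta<\pi/2$ and exponents with
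\begin{equation}\label{exponents}
0<\beta<\alpha<\frac{\delta}{\pi-\delta}.
\end{equation}
For a function on an interval, put
\begin{align*}
\|f\|_{(b)}={}&\sum_{j=0}^2\sup_t\,(1+|t|)^{b+j}|f^{(j)}(t)|\\
&+\sup_{t\ne t'}\,\big(1+\min(|t|,|t'|)\big)^{b+2+\alpha}
\frac{|f''(t)-f''(t')|}{|t-t'|^\alpha}.
\end{align*}

The domain $\Omega\subset\{x_2>-\frac12\}$ is the region above a simple
curve $\Gamma_-\cup\cA\cup\Gamma_+$. Here $\Gamma_\pm$ is the graph
$x_2=f(x_1)$ over $\pm x_1>1$, with
\begin{equation}\label{wall}
\|f\|_{(\alpha+\beta)}\le1\quad\text{on each half line}.
\end{equation}
The profile $\cA$ is a regular $C^{2,\alpha}$ arc joining the corners
$A_\pm=(\pm1,f(\pm1))$, and the interior angles at $A_\pm$ lie in
$(\delta,\pi-\delta)$. On the wall we require
\begin{equation}\label{slip}
\mm\cdot\nu=0,
\end{equation}
where $\nu$ is the unit normal.

Fix $p_0,\rho_0>0$ and let $U_0=(m_0,0,p_0,\rho_0)$ with $m_0>0$. The
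far-field state $U_\infty=(m_\infty,0,p_0,\rho_\infty)$ is a function of
$x_2$ with
\begin{equation}\label{far}
\|U_\infty-U_0\|_{(0)}\le\varepsilon m_0\quad\text{on }(0,\infty).
\end{equation}
Since $\Omega$ may reach below the axis, $U_\infty$ must be extended. Fix
$\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$. For negative
arguments define $U_\infty-U_0$ as $\eta$ times its second order Taylor
polynomial at $0$. Then \eqref{far} holds on $\R$ up to a constant factor.

In $\Omega$ we use the weights
\[
y=x_2+1,\qquad r=\sqrt{x_1^2+y^2},\qquad
\sigma=\min(|x-A_-|,|x-A_+|,1).
\]
Thus $r\ge y>\frac12$, and $r$ is comparable to $\max(|x|,1)$. For a decay
rate $s$ and a length $\ell\in\{y,r\}$, set
$\omega=\sigma r^s\ell^{1+\alpha}$ and
\begin{equation}\label{norm}
\begin{split}
\|Z\|_{s,\ell}={}&\sup_\Omega\, r^s\big(|Z|+\sigma^{1-\alpha}\ell\,|DZ|\big)\\
&+\sup_{x\ne x'}\,\min\big(\omega(x),\omega(x')\big)
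\frac{|DZ(x)-DZ(x')|}{|x-x'|^\alpha}.
\end{split}
\end{equation}
A function of finite norm is $C^\alpha$ up to the corners.

\begin{remark}
The norm $\|\cdot\|_{\beta,r}$ is equivalent to the norm
$\|\cdot\|^{(-\alpha;P)}_{1,\alpha;(\beta);\Omega}$ of \cite{Ch}, provided
that the H\"older quotients there are weighted by the smaller of $|x|$
and $|x'|$. The larger is printed, but this cannot be meant for distant
pairs: letting $x'\to\infty$ would force $DZ\equiv0$. We have read the
one-dimensional norms in the same way.
\end{remark}

By \emph{the data} we mean $\gamma,p_0,\rho_0,\delta,\alpha,\beta$ and the
profile. We count as part of the profile a positive lower bound for
$\dist(x,\Gamma_\pm)/\sigma(x)$ on $\cA$. Such a bound is automatic if
$\cA\subset\{|x_1|\le1\}$. For an overhanging arc it measures the gap
above $\Gamma_\pm$, and it is tacit in the Schauder estimates of \cite{Ch}.

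\begin{theorem}\label{main}
Let $\Omega$ be as above. There are $\varepsilon_0,C>0$, depending only on
the data, with the following property. If $0<m_0,\varepsilon\le
\varepsilon_0$ and \eqref{far} holds, then \eqref{euler}, \eqref{slip} has
a subsonic solution with
\begin{equation}\label{est-all}
\|U-U_\infty\|_{\alpha+\beta,\,y}\le Cm_0.
\end{equation}
Suppose moreover that $\alpha+\beta<1$ and
\begin{equation}\label{fast}
|f(t)|\le M(1+|t|)^{-1-\alpha-\beta}.
\end{equation}
Then, with $\varepsilon_0$ and $C$ depending also on $M$, the solution
can be chosen to satisfy in addition
\begin{equation}\label{est-orig}
\|U-U_\infty\|_{\beta,\,r}\le Cm_0.
\end{equation}
\end{theorem}

In \cite{Ch} the exponents are fixed in terms of $\delta$, so the condition
$\alpha+\beta<1$ is a permissible choice. Together with \eqref{exponents},
it holds whenever $0<\beta<\alpha\le\delta/\pi$. Estimate
\eqref{est-orig} is the one asserted in \cite{Ch}, where \eqref{fast} is
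not assumed. That hypothesis cannot be weakened.

\begin{proposition}\label{sharp}
For all $m_0,\varepsilon>0$ there is a state $U_\infty$ satisfying
\eqref{far} with the following property. If \eqref{euler}, \eqref{slip}
has a solution in $\Omega$ with $\|U-U_\infty\|_{\beta,r}<\infty$, then
\eqref{fast} holds for some $M$.
\end{proposition}

For example, $f(t)=c(1+|t|)^{-\alpha-\beta}$ with small $c>0$ and a
semicircular profile give an admissible wall that violates \eqref{fast},
whatever the choice of $\alpha$ and $\beta$.

\begin{remark}
For every admissible wall, \eqref{est-all} gives
$|U-U_\infty|\le Cm_0r^{-\alpha-\beta}$, which is faster than the rate
$r^{-\beta}$ stated in \cite{Ch}. It also implies \eqref{est-orig} on
bounded sets and in sectors $x_2\ge c|x_1|$. The bound on $\varepsilon$ no
longer depends on $m_0$. In the symmetric airfoil problem $f=0$, so both
estimates hold.
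\end{remark}

\section{Reduction to an Equation for the Displacement}

We look for a flow of the form $U=\cU(\phi,\nabla\phi)$, where $\phi$
plays the role of the far-field height of a streamline and
\begin{equation}\label{ansatz}
\cU(t,q)=\big(m_\infty(t)q_2,\ -m_\infty(t)q_1,\ p_0\kappa^\gamma,\
\rho_\infty(t)\kappa\big).
\end{equation}
Let $\mu=m_\infty^2/(\gamma p_0\rho_\infty)$ be the squared far-field Mach
number. The compression ratio $\kappa$ is defined by Bernoulli's law in
the form
\begin{equation}\label{bernoulli}
\frac{\kappa^{\gamma-1}-1}{\gamma-1}
=\frac{\mu}{2}\Big(1-\frac{|q|^2}{\kappa^2}\Big).
\end{equation}
At $\mu=0$ this equation has the simple root $\kappa=1$. For $q$ in any
fixed ball and $|\mu|$ small, the implicit function theorem therefore
gives a unique root $R(\mu,q)$ near $1$, and $R$ is smooth. With
$e_2=(0,1)$ we have
\begin{equation}\label{root}
R(0,q)=R(\mu,e_2)=1.
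\end{equation}
We set $\kappa(t,q)=R(\mu(t),q)$. In particular
$\cU(t,e_2)=U_\infty(t)$.

\begin{lemma}\label{reduction}
If $\phi\in C^2(\Omega)$ satisfies
\begin{equation}\label{phi-eq}
\nabla\cdot\Big(\frac{\nabla\phi}{\kappa}\Big)
=\frac{\mu'(\phi)}{2\mu(\phi)}\,\frac{\kappa^2-|\nabla\phi|^2}{\kappa},
\qquad \kappa=\kappa(\phi,\nabla\phi),
\end{equation}
then $U=\cU(\phi,\nabla\phi)$ solves \eqref{euler}.
\end{lemma}

\begin{proof}
The field $\mm$ has the stream function $\int_0^\phi m_\infty$, so
$\nabla\cdot\mm=0$ and $\mm\cdot\nabla\phi=0$. By \eqref{bernoulli},
\[
E+\frac p\rho=\frac{\gamma p_0}{\rho_\infty(\phi)}
\Big(\frac{\mu(\phi)}2+\frac1{\gamma-1}\Big)
\]
is a function of $\phi$, which gives the energy equation. Put
$\vv=(\phi_{x_2},-\phi_{x_1})/\kappa$. Since $\vv\cdot\nabla\phi=0$,
\eqref{ansatz} and \eqref{bernoulli} yield
\[
\nabla\cdot\Big(\frac{\mm\otimes\mm}\rho\Big)
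=\gamma p_0\kappa\mu\,(\vv\cdot\nabla)\vv,\qquad
\nabla p=\gamma p_0\kappa\,\nabla\Big(\frac\mu2(1-|\vv|^2)\Big).
\]
We add these and use the identity
\[
(\vv\cdot\nabla)\vv-\tfrac12\nabla|\vv|^2
=(\partial_2v_1-\partial_1v_2)(v_2,-v_1)
=-\nabla\cdot\Big(\frac{\nabla\phi}\kappa\Big)\frac{\nabla\phi}\kappa.
\]
The sum is
\[
\gamma p_0\Big[-\mu\,\nabla\cdot\Big(\frac{\nabla\phi}\kappa\Big)
+\frac{\mu'}2\kappa(1-|\vv|^2)\Big]\nabla\phi,
\]
and it vanishes by \eqref{phi-eq}.
\end{proof}

Write $\phi=x_2+w$, and for a function $G(t,q)$ abbreviate
$G[w]=G(x_2+w,e_2+Dw)$. The slip condition holds if $\phi=0$ on the wall.
Expanding \eqref{phi-eq}, we are led to the problem
\begin{equation}\label{w-eq}
\Delta w=N(w):=a_{ij}[w]\,w_{x_ix_j}+b[w]\ \text{ in }\Omega,
\qquad w=-x_2\ \text{ on }\partial\Omega,
\end{equation}
where
\[
a_{ij}=\frac{q_i\kappa_{q_j}}\kappa,\qquad
b=\frac{|q|^2\kappa_t}\kappa+\frac{\mu'}{2\mu}(\kappa^2-|q|^2).
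\]
By \eqref{root}, $b(t,e_2)=0$, and hence $N(0)=0$.

The two parts of Theorem \ref{main} are proved at once. Take
$s=\alpha+\beta$ for the first and $s=1+\alpha+\beta$ for the second. In
both cases $0<s<2$, and
\begin{equation}\label{f-local}
\|f\|_{C^{2,\alpha}(J)}\le C(1+|t|)^{-s}
\quad\text{for unit intervals $J\ni t$ in the domain of $f$},
\end{equation}
because by \eqref{wall} the derivatives of $f$ already decay like
$|t|^{-1-\alpha-\beta}$. From now on $C$ and $c$ are positive constants
depending only on the data, and on $M$ in the second case.

We measure regularity at the scale $d=c_0\sigma y$. The constant
$c_0\in(0,\frac18)$ is fixed so small that every ball $B=B_{4d(x)}(x)$,
$x\in\Omega$, has two properties. First, $\sigma,y,r,d$ vary by at most a
factor $2$ on $B$. Second, either $B\subset\Omega$, or $\Omega\cap B$ is,
after a rotation, the part of $B$ above a graph of slope at most
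$\frac1{10}$ whose $C^{2,\alpha}$ norm is at most $C$ once $B$ is dilated
to unit size. This is possible because $B$ avoids the corners, and meets
the wall only when its radius is at most $Cc_0\sigma(x)$. Put
\[
\Omega_x=\Omega\cap B_{d(x)}(x),\qquad
|F|_x=\sup_{\Omega_x}|F|+d(x)^\alpha[F]_{\alpha;\Omega_x},
\]
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm. Note that
$|FG|_x\le|F|_x|G|_x$.

Decay is measured by
\begin{equation}\label{H}
H=\Big(\frac y{r^2}\Big)^{s/2},\qquad\text{for which}\quad
H\le r^{-s/2}\le2,\quad \frac Hy\le2r^{-s}.
\end{equation}
Let $X$ and $Y$ be the Banach spaces with norms
\begin{align*}
\|w\|_X&=\sup_{x\in\Omega}H^{-1}
\big(|w|_x+y|Dw|_x+\sigma^{1-\alpha}y^2|D^2w|_x\big),\\
\|F\|_Y&=\sup_{x\in\Omega}H^{-1}\sigma^{1-\alpha}y^2|F|_x,
\end{align*}
the weights being evaluated at $x$. Functions in $X$ have bounded
gradient, so they are continuous on $\overline\Omega$, and they tend to
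zero at infinity.

\begin{theorem}\label{reduced}
There is a constant $K_0$ such that, for each $K\ge K_0$ and all
$m_0,\varepsilon$ sufficiently small in terms of $K$, problem \eqref{w-eq}
has exactly one solution with $\|w\|_X\le K$.
\end{theorem}

\section{Estimates for the Poisson Equation}

We use two classical facts from \cite{GT}.
\begin{enumerate}
\item[(P1)] In a bounded plane domain satisfying an exterior cone
condition, $\Delta u=F$ has a classical solution with zero boundary values
whenever $F$ is bounded and locally H\"older continuous (Theorem 4.3 and
Section 2.8).
\item[(P2)] Let $\Omega_x'=\Omega\cap B_{2d(x)}(x)$. Suppose that
$u\in C^2(\Omega_x')\cap C(\overline{\Omega_x'})$ vanishes on
$\partial\Omega\cap B_{2d(x)}(x)$ and that
$\Delta u=F\in C^\alpha(\overline{\Omega'_x})$. Then, with $d=d(x)$,
\[
\sum_{j=0}^2d^j|D^ju|_x\le C\Big(\sup_{\Omega_x'}|u|
+d^2\sup_{\Omega_x'}|F|+d^{2+\alpha}[F]_{\alpha;\Omega_x'}\Big).
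\]
This is the local Schauder estimate after a dilation (Theorem 4.6,
Corollary 6.7 and Lemma 6.18).
\end{enumerate}

\begin{lemma}\label{linear}
For each $F\in Y$ there is a unique $u=\Delta^{-1}F\in X$ with $\Delta u=F$
in $\Omega$ and $u=0$ on $\partial\Omega$. It satisfies
$\|u\|_X\le C\|F\|_Y$.
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle, since functions in $X$
vanish at infinity. For existence let $\|F\|_Y\le1$, so that
$|F|\le W:=\sigma^{\alpha-1}H/y^2$.

{\bf Part 1: a barrier.} The function $h=y/r^2$ is harmonic and
$|\nabla h|=h/y$. Hence $H=h^{s/2}$ satisfies
\begin{equation}\label{lapH}
\Delta H=-\frac s2\Big(1-\frac s2\Big)\frac H{y^2}.
\end{equation}
By \eqref{exponents} we can fix $\lambda$ with
$1+\alpha<\lambda<\pi/(\pi-\delta)$. Near each corner use polar coordinates
$(\sigma,\theta)$, with $\theta$ measured from the interior bisector, and
put $v=\sigma^{1+\alpha}\cos\lambda\theta$. For a small $\sigma_0$ we have
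$\cos\lambda\theta\ge c$ in $\Omega\cap\{\sigma\le\sigma_0\}$, and there
\begin{equation}\label{lapv}
\Delta v=-\big(\lambda^2-(1+\alpha)^2\big)\sigma^{\alpha-1}
\cos\lambda\theta\le-cW.
\end{equation}
Choose a constant $\Lambda\ge1$ with $\Lambda v>H$ where
$\sigma_0/2\le\sigma\le\sigma_0$. Define
\[
V=\min(H,\Lambda v)\ \text{ for }\sigma\le\sigma_0,\qquad
V=H\ \text{ elsewhere}.
\]
Then $V$ is continuous and $0\le V\le C\sigma^{1+\alpha}H$. In particular
$\sigma\ge c$ wherever $V=H$. By \eqref{lapH} and \eqref{lapv}, there is
thus a constant $c_1>0$ such that, for each $x\in\Omega$, one of the smooth
functions $V_x\in\{H,\Lambda v\}$ satisfies
\[
V_x\ge V\text{ near }x,\qquad V_x(x)=V(x),\qquad
\Delta V_x(x)\le-c_1W(x).
\]

{\bf Part 2: comparison.} For large $n$, use (P1) to solve $\Delta u_n=F$
in $\Omega^n=\{x\in\Omega:\sigma>1/n,\ |x|<n\}$ with zero boundary values.
Suppose that $\pm u_n-2V/c_1$ has a positive maximum, necessarily at an
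interior point $x$. Then $\pm u_n-2V_x/c_1$ has a local maximum at $x$,
while its Laplacian there is at least $W(x)>0$. This is impossible, so
\[
|u_n|\le 2V/c_1\le C\sigma^{1+\alpha}H.
\]

{\bf Part 3: derivatives.} Fix $x\in\Omega$. For large $n$ we have
$\Omega_x'\subset\Omega^n$. The weights are comparable to their values at
$x$ throughout $\Omega_x'$, and $d^2W=c_0^2\sigma^{1+\alpha}H$. So (P2)
gives
\[
|D^ju_n|_x\le C\sigma^{1+\alpha-j}y^{-j}H,\qquad j=0,1,2.
\]
A subsequence converges in $C^2$ on compact subsets of
$\overline\Omega\setminus\{A_\pm\}$. The limit solves the problem and
obeys the same bounds, which imply $\|u\|_X\le C$.
\end{proof}

\section{The Nonlinear Equation}

Fix $K\ge1$ and let $\Sigma=\{w:\|w\|_X\le K\}$. Constants written $C_K$
may depend also on $K$. We assume that $m_0$ and $\varepsilon$ are small
enough for $\kappa(t,q)$ to be defined when $|q-e_2|\le4K$.

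Fix $x\in\Omega$; the weights $y,\sigma,d,H$ now denote their values at
$x$. For $w\in\Sigma$ and $x'\in\Omega_x$, the point
$(x_2'+w(x'),e_2+Dw(x'))$ lies in the convex set
\[
Q=\{(t,q):|t-x_2|\le y/2+2K,\ |q-e_2|\le4K\}.
\]
Let $\langle G\rangle_k$ be the $C^{k,\alpha}$ norm of $G$ on $Q$ in the
variables $(t/y,q)$. In these variables $Q$ has diameter at most $C_K$.
Since $y\le C_K(1+|t|)$ on $Q$, hypothesis \eqref{far} gives
$\langle U_\infty-U_0\rangle_2\le C_K\varepsilon m_0$. Up to a constant
factor of size $m_0^2$, the function $\mu$ equals
$(m_\infty/m_0)^2\rho_0/\rho_\infty$. Therefore
$\langle\mu\rangle_2\le C_Km_0^2$ and
$\langle y\mu'/\mu\rangle_1\le C_K\varepsilon$. By \eqref{root}, $R-1$ is
$\mu$ times a smooth function of $(\mu,q)$, so
$\langle\kappa-1\rangle_2\le C_Km_0^2$. The formulas for $a_{ij}$, $b$ and
$\cU$ now show that
\begin{equation}\label{coeff}
\langle a_{ij}\rangle_1+\langle yb\rangle_1\le C_K(m_0^2+\varepsilon),
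\qquad \langle\cU-U_0\rangle_2\le C_Km_0.
\end{equation}

\begin{lemma}\label{composition}
For $w,\tilde w\in\Sigma$,
\[
|G[w]|_x\le C_K\langle G\rangle_0,\qquad
|G[w]-G[\tilde w]|_x\le C_K\langle G\rangle_1\frac Hy\,\|w-\tilde w\|_X.
\]
\end{lemma}

\begin{proof}
The map $x'\mapsto\big((x_2'+w(x'))/y,\ e_2+Dw(x')\big)$ has gradient at
most $C_K/d$ on $\Omega_x$. This set is star-shaped with respect to a ball
of radius $d/8$, so the map has Lipschitz constant at most $C_K/d$. The
first bound follows. For the second, put $z=w-\tilde w$ and apply the
first bound to the integrands in
\[
G[w]-G[\tilde w]=\frac zy\int_0^1(yG_t)[\tilde w+\tau z]\,d\tau
+Dz\cdot\int_0^1G_q[\tilde w+\tau z]\,d\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
For $w,\tilde w\in\Sigma$ write
\[
N(w)-N(\tilde w)=a_{ij}[w](w-\tilde w)_{x_ix_j}
+(a_{ij}[w]-a_{ij}[\tilde w])\tilde w_{x_ix_j}+(b[w]-b[\tilde w]).
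\]
By \eqref{coeff}, Lemma \ref{composition} and $H/y\le4$, each of the three
terms has norm $|\cdot|_x$ at most
$C_K(m_0^2+\varepsilon)\sigma^{\alpha-1}Hy^{-2}\|w-\tilde w\|_X$. Thus
\begin{equation}\label{lip}
\|N(w)-N(\tilde w)\|_Y\le C_K(m_0^2+\varepsilon)\|w-\tilde w\|_X.
\end{equation}

To extend the boundary data, choose $D_0\ge3$ with
$\cA\subset B_{D_0}(0)$, and set
\[
g=-\zeta x_2-(1-\zeta)\,\eta(x_2)f(x_1),\qquad \zeta=\eta(|x|/D_0).
\]
The second term is supported in $|x_1|>2$, where $f$ is defined. Since
$|f|\le1$, we have $g=-x_2$ on $\partial\Omega$. On the support of $g$ the
weight $y$ is bounded, so $H$ is comparable to $r^{-s}$, and
\eqref{f-local} gives $\|g\|_X\le C$.

By Lemma \ref{linear}, the solutions of \eqref{w-eq} in $\Sigma$ are the
fixed points of
\[
Tw=g+\Delta^{-1}\big(N(w)-\Delta g\big).
\]
As $N(0)=0$, we have $\|T0\|_X\le K_0/2$ for a constant $K_0\ge1$
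independent of $K$, $m_0$ and $\varepsilon$. Let $K\ge K_0$. By
\eqref{lip}, $T$ has Lipschitz constant at most $\frac12$ on $\Sigma$ when
$m_0$ and $\varepsilon$ are small. It then maps $\Sigma$ into itself and
has a unique fixed point there.
\end{proof}

\section{The Flow in the Half Plane}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be given by Theorem \ref{reduced} with $K=K_0$, and set $U=\cU[w]$.
By Lemma \ref{reduction}, $U$ solves \eqref{euler}, and \eqref{slip} holds
because $\phi=0$ on the wall. The flow is subsonic for small $m_0$, since
\[
\frac{|\mm|^2}{\gamma p\rho}=\frac{\mu|\nabla\phi|^2}{\kappa^{\gamma+1}}
\le Cm_0^2.
\]

Let $Z=U-U_\infty=\cU[w]-\cU[0]$. Then
\[
Z_{x_i}=(\cU_t[w]-\cU_t[0])\,\delta_{i2}+\cU_t[w]\,w_{x_i}
+\cU_{q_j}[w]\,w_{x_ix_j}.
\]
Apply Lemma \ref{composition} to $\cU-U_0$, $y\,\cU_t$ and $\cU_q$. With
\eqref{coeff} and \eqref{H}, this gives
\[
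|Z|_x\le Cm_0\frac Hy\le \frac{Cm_0}{r^{s}},\qquad
|DZ|_x\le Cm_0\frac{\sigma^{\alpha-1}H}{y^2}
\le Cm_0\frac{d^\alpha}{\omega},
\]
where $\omega=\sigma r^sy^{1+\alpha}$. These bounds control the first term
of $\|Z\|_{s,y}$ in \eqref{norm}, and also the H\"older quotient when
$|x-x'|<\max(d(x),d(x'))$. For the other pairs the quotient is at most
\[
\frac{|DZ(x)|}{d(x)^\alpha}+\frac{|DZ(x')|}{d(x')^\alpha}
\le\frac{Cm_0}{\min(\omega(x),\omega(x'))}.
\]
Hence $\|Z\|_{s,y}\le Cm_0$. For $s=\alpha+\beta$ this is \eqref{est-all}.
For $s=1+\alpha+\beta$ it implies both \eqref{est-all} and
\eqref{est-orig}, because $r\ge y>\frac12$.
\end{proof}

It remains to show that \eqref{fast} is necessary. The argument is
independent of the construction above and applies to any solution.

\begin{proof}[Proof of Proposition \ref{sharp}]
Take $m_\infty=m_0$ and $\rho_\infty(t)=\rho_0+\tau t^2\eta(t)$, with
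$\tau>0$ so small that $\rho_\infty\ge\rho_0/2$ and \eqref{far} holds. Let
$U$ be a solution for which $Z=U-U_\infty$ has $\|Z\|_{\beta,r}<\infty$. We
treat $\Gamma_+$; the other end is the same. Work in $x_1>L$, with $L$ so
large that $m_1$, $p$ and $\rho$ have positive lower bounds there. In this
region $U$ is $C^1$ up to the wall, and $U$ and $DU$ are bounded.

By conservation of mass and \eqref{slip},
\[
\psi(x)=\int_{f(x_1)}^{x_2}m_1(x_1,t)\,dt
\]
is a stream function. For $t\ge0$ the level set $\psi=m_0t$ is a streamline.
It is a graph over $x_1>L$, and its height tends to $t$ because
$m_1\to m_0$ and $f\to0$. The quantity $p\rho^{-\gamma}$ is constant along
the streamlines of a $C^1$ solution of \eqref{euler}. Letting
$x_1\to\infty$ along each of them, we find
\[
p\rho^{-\gamma}=p_0\,\rho_\infty(\psi/m_0)^{-\gamma}.
\]
For large $x_1$ consider the points $P=(x_1,f(x_1))$ and $P'=(x_1,3)$. We
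have $\psi(P)=0$ and $\psi(P')>2m_0$, so $\rho_\infty'(\psi/m_0)$ vanishes
at both. Consequently
\begin{equation}\label{isentropic}
\rho_{x_2}=\frac{\rho}{\gamma p}\,p_{x_2}\qquad\text{at $P$ and $P'$}.
\end{equation}

Put $e=x_1^{-1-\alpha-\beta}$. On the wall, the velocity
$(u_1,u_2)=\mm/\rho$ satisfies $u_2=f'u_1$, and $\mm\cdot\nabla$ is a
tangential derivative. The momentum equation and \eqref{wall} give
\[
p_{x_2}(P)=-\mm\cdot\nabla(f'u_1)=O(e).
\]
The H\"older term of $\|Z\|_{\beta,r}$ gives $DZ(P)-DZ(P')=O(e)$. Its
pressure component shows that $p_{x_2}(P')=O(e)$, so $\rho_{x_2}=O(e)$ at
both points by \eqref{isentropic}. Its density component then reads
\[
2\tau f(x_1)=\rho_\infty'(f(x_1))-\rho_\infty'(3)=O(e),
\]
which is \eqref{fast}.
\end{proof}

\begin{remark}
The step of \cite{Ch} that fails is Part 3 of the proof of Lemma 4.1. It
applies Schauder estimates on balls of radius comparable to $|x|$. This
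requires bounds at that scale, such as $|x|^2|b_0|\le C$ for the zeroth
order coefficient $b_0$, whereas only $(1+x_2)^2|b_0|\le C$ is available.
\end{remark}

\begin{remark}
As in \cite{Ch}, uniqueness is obtained only for the reduced equation.
Lemma \ref{reduction} needs no assumption on stagnation points or on the
topology of the streamlines, but we do not claim that every Euler flow has
the form \eqref{ansatz}. For uniqueness of the flow under further
hypotheses, see \cite{CDXX}.
\end{remark}

\end{document}
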